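\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{A sharp multiplicity bound for exact $m$-covers of arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{a_sG_s\}_{s=1}^k$ be a system of left cosets of proper subgroups of a group $G$ which covers each element of $G$ exactly $m$ times, and let $p$ be the least prime dividing one of the indices $[G:G_s]$. We prove that if $p$ exceeds an absolute constant, then some index occurs at least $p$ times. The bound is best possible, and nothing is assumed about the structure of $G$ or of the subgroups. Thus a strong form of the Herzog--Sch\"onheim conjecture holds in all groups for all but finitely many values of $p$. For these $p$, this removes the subnormality hypothesis from a theorem of Z. W. Sun. We also obtain an inequality of Burshtein type, and we bound the composition factors that can be involved in an exact $m$-cover of small multiplicity.
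\end{abstract}

\subjclass[2020]{Primary 20D60; Secondary 11B25, 20B15, 20E32}
\maketitle

\section{Introduction}

Let $G$ be a group and let $m$ be a positive integer. A finite system
\begin{equation}\label{A}
\mathcal A=\{a_sG_s\}_{s=1}^k
\end{equation}
of left cosets is an \emph{$m$-cover} of $G$ if each element of $G$ belongs to at least $m$ of its members. It is an \emph{exact $m$-cover} if each element belongs to exactly $m$ of them. For $m$-covers of $\Z$ and of rings of algebraic integers, see Pan and Sun \cite{PS} and the references there.

In this paper \eqref{A} is always an exact $m$-cover in which every $G_s$ is a proper subgroup. The indices $n_s=[G:G_s]$ are then finite. Indeed, the members of infinite index, if there were any, would cover a coset of the intersection of those $G_s$ that have finite index, and this is impossible by a lemma of Neumann \cite{N54}. We let $\cP$ be the set of primes dividing $n_1\cdots n_k$, and put
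\[
p=\min\cP,\qquad P=\max\cP,\qquad M=\max_{n}\,|\{1\le s\le k:\ n_s=n\}|.
\]
We call $M$ the \emph{multiplicity} of \eqref{A}.

\begin{example}\label{ex}
Let $p\ge5$ be a prime. The sets $\{g\in A_p:\ g(s)=1\}$ with $s=1,\ldots,p$ partition the alternating group $A_p$. They are cosets of $p$ different subgroups of index $p$, none of which is subnormal. Here $M=p$.
\end{example}

A classical theorem of Davenport, Mirsky, Newman and Rado says that $M\ge2$ for partitions of $\Z$. Results of Zn\'am \cite{Z69} and Newman \cite{N71} improve this to
\begin{equation}\label{ZN}
M\ge p.
\end{equation}
In 1974 Herzog and Sch\"onheim \cite{HS} conjectured that $M\ge2$ for partitions of every group.

Berger, Felzenbaum and Fraenkel confirmed the conjecture for finite nilpotent groups \cite{BFF86}. For pyramidal groups, a class containing the finite supersolvable groups, they proved more \cite{BFF87}, namely
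\begin{equation}\label{Bur}
M>P\prod_{q\in\cP}\Bigl(1-\frac1q\Bigr).
\end{equation}
An inequality of this kind had been conjectured for $\Z$ by Burshtein \cite{B76}. In 2004 Sun \cite{S04} extended the problem to exact $m$-covers, and established \eqref{ZN} when all the $G_s$ are subnormal. Recently the Herzog--Sch\"onheim conjecture has been proved for solvable groups by Menon \cite{M26}, for simple and symmetric groups by Garonzi and Margolis \cite{GM}, and for almost simple groups in \cite{A26}.

Each of these results restricts the group or the subgroups. The following sharp result restricts neither.

\begin{theorem}\label{T1}
There is an absolute constant $p_0$ with the following property. Let \eqref{A} be an exact $m$-cover of an arbitrary group $G$ by cosets of proper subgroups, and suppose that $p\ge p_0$.

{\rm (i)} Some index occurs at least $p$ times, that is, $M\ge p$.

{\rm (ii)} If $M\le p^{11/10}$, then
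\[
M>\bigl(1-p^{-3/4}\bigr)\,P\prod_{q\in\cP}\Bigl(1-\frac1q\Bigr).
\]
\end{theorem}

\begin{remark}
Example \ref{ex} shows that part (i) cannot be improved. We expect it to hold with $p_0=2$, which would contain the full Herzog--Sch\"onheim conjecture. That conjecture is not settled here, since our argument leaves the finitely many primes $p<p_0$ untreated. The proof uses the classification of finite simple groups, and we have not computed $p_0$.
\end{remark}

We deduce Theorem \ref{T1} from a structure theorem. For a finite simple group $T$, cyclic or not, let the \emph{degree} $d(T)$ be the least index of a proper subgroup of $T$. As $T$ embeds in the symmetric group of degree $d(T)$, no prime divisor of $|T|$ exceeds $d(T)$.

\begin{theorem}\label{T2}
Let \eqref{A} be an exact $m$-cover of a group $G$ by cosets of proper subgroups, and let $H$ be the largest normal subgroup of $G$ contained in $G_1\cap\cdots\cap G_k$. If $p\ge p_0$ and $M\le p^{11/10}$, then every composition factor of $G/H$ has degree at most $p^{5/4}$.
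\end{theorem}

\begin{corollary}
If $p$ is sufficiently large, then $M\ge\min\{p^{11/10},\,9P/10\}$ for every exact $m$-cover \eqref{A} by cosets of proper subgroups.
\end{corollary}

\begin{proof}
Suppose that $M\le p^{11/10}$. Then $P\le p^{5/4}$ by Theorem \ref{T2}, so the product in Theorem \ref{T1}(ii) is at least $4/5-o(1)$ by Mertens' theorem. Hence $P\le 2M\le2p^{11/10}$. The product is therefore at least $10/11-o(1)$, and $M>9P/10$.
\end{proof}

\begin{remark}\label{RA5}
The proofs in \cite{BFF86,BFF87,S04,M26} rest on the principle that a union of cosets with indices $h_s$ has density at least that of $\bigcup_sh_s\Z$. For $\Z$ this is a theorem of Rogers \cite[Chapter V]{HR}. It fails in general. In $A_5$, the three subgroups generated by two of the involutions $(12)(34)$, $(13)(24)$, $(12)(35)$ have indices $15$, $10$ and $6$. Their union has density $15/60$, whereas $15\Z\cup10\Z\cup6\Z$ has density $16/60$.

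We verify the principle only for composition factors of degree at most $p^{5/4}$. The larger factors are excluded by a different argument, which is the main new point. Exactness gives one inequality for each type of composition factor (Lemma \ref{key}). After these inequalities are added, the error terms are summable, and ordinary moment estimates suffice. The use of moments along a filtration comes from the work of Hough \cite{H15} and of Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba \cite{BBMST} on the minimum modulus problem. The final count in Section 5 follows \cite{BFF87,S04,M26}.
\end{remark}

From now on $p$ is a sufficiently large prime, $y=p^{5/4}$, the letter $q$ denotes a prime, and all implied constants are absolute. A positive integer is \emph{rough} if it has no prime divisor less than $p$. The \emph{rough part} of a positive integer is its largest rough divisor. On a finite group, $\mu$ denotes the uniform probability measure.

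\section{Lemmas on unions of cosets}

For a finite set $\mathcal H$ of positive integers, let $\delta(\mathcal H)$ be the density of $\bigcup_{h\in\mathcal H}h\Z$. For a finite set $\mathcal Q$ of primes, put $\Pi(\mathcal Q)=\prod_{q\in\mathcal Q}q/(q-1)$.

\begin{lemma}\label{count}
Let $\mathcal Q$ be a finite nonempty set of primes, let $t$ be a positive integer, and let $D$ be a set of positive integers with $\sigma=\sum_{e\in D}1/e<\infty$. Let $(n_s)_{s\in J}$ be a finite nonempty family of positive integers with all prime divisors in $\mathcal Q$, in which no value occurs more than $M$ times. Suppose that each $n_s$ is divisible by $te_sh_s$, where $e_s\in D$ and $h_s$ is a positive integer. Then
\[
\sum_{s\in J}\frac1{n_s}<\frac{M\sigma\,\Pi(\mathcal Q)}t\,\delta(\{h_s:\ s\in J\}).
\]
\end{lemma}

\begin{proof}
Let $U$ be the set of positive integers which have all prime divisors in $\mathcal Q$ and are divisible by some $h_s$. By inclusion--exclusion,
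\[
\sum_{u\in U}\frac1u=\Pi(\mathcal Q)\,\delta(\{h_s:\ s\in J\})
\]
(cf. \cite[Lemma 3.4]{S04}). The numbers $n_s$ take only finitely many values in the infinite set $\bigcup_{e\in D}teU$, each at most $M$ times. The strict inequality follows.
\end{proof}

Call a finite simple group \emph{narrow} if, among any three rough indices of its subgroups, one divides another. The next lemma extends the solvable case of \cite[Theorem 3.1]{S04}, for rough indices.

\begin{lemma}\label{rogers}
Let $L$ be a finite group whose composition factors are all narrow. Let $C_s$ $(s\in J)$ be left cosets of subgroups $L_s$ of $L$ with rough indices $h_s$. Then
\[
\mu\Bigl(\bigcup_{s\in J}C_s\Bigr)\ge\delta(\{h_s:\ s\in J\}).
\]
\end{lemma}

\begin{proof}
We argue by induction on $|L|$, the case $|L|=1$ being trivial.

Suppose that $L$ is simple. The right side depends only on those values $h_s$ that are minimal under divisibility, and there are at most two such values. Two cosets with indices $h$ and $h'$ meet in a set of measure at most $1/\operatorname{lcm}(h,h')$. This proves the inequality.

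Now let $N$ be a nontrivial proper normal subgroup of $L$. Then $h_s=h_s'h_s''$, where $h_s'=[L:L_sN]$ and $h_s''=[N:L_s\cap N]$ are rough. Let $z,z',z''$ be independent random integers, each uniform modulo $|L|$. By the induction hypothesis for $N$, the proportion of a coset $xN$ covered by the $C_s$ is at least
\[
\Pr\bigl(x\in C_sN\ \text{and}\ h_s''\mid z''\ \text{for some}\ s\bigr).
\]
Average over $x$, and apply the induction hypothesis for $L/N$ with $z''$ fixed. This gives
\[
\mu\Bigl(\bigcup_{s\in J}C_s\Bigr)\ge\Pr\bigl(h_s'\mid z'\ \text{and}\ h_s''\mid z''\ \text{for some}\ s\bigr).
\]

Write $v_q$ for the $q$-adic valuation. For one prime $q$ at a time, and for all $s$, replace the pair of conditions $q^{v_q(h_s')}\mid z'$ and $q^{v_q(h_s'')}\mid z''$ by the single condition $q^{v_q(h_s)}\mid z$. When the components of $z,z',z''$ at the other primes are fixed, the event in question is a union, over a fixed set of values of $s$, of events with probabilities $q^{-v_q(h_s)}$. The replacement keeps these probabilities and makes the events nested. Hence it does not increase the probability of the union. After all the replacements, that probability is $\delta(\{h_s:\ s\in J\})$.
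\end{proof}

In an arbitrary finite group we use the following weaker estimate.

\begin{lemma}\label{moment}
Let $d$ be sufficiently large, and let $\mathcal T$ be a finite set of positive integers with no prime divisor greater than $d$. For each $t\in\mathcal T$, let $C_t$ be a left coset of a subgroup of index $t$ in a finite group $L$. Then
\[
\sum_{t\in\mathcal T}\frac{2+\log t}t\le d^{1/10}\,\mu\Bigl(\bigcup_{t\in\mathcal T}C_t\Bigr)+d^{-3}.
\]
\end{lemma}

\begin{proof}
Put $\alpha=1/\log d$ and $X=\exp(4(\log d)^2)$. For $t>X$ we have
\[
2+\log t\ll(\log d)\,t^\alpha\le(\log d)\,d^{-4}\,t^{2\alpha}.
\]
Since $q^{2\alpha}<8$ for $q\le d$, the terms with $t>X$ contribute
\[
\ll d^{-4}\log d\prod_{q\le d}\bigl(1-q^{-1+2\alpha}\bigr)^{-1}\ll d^{-4}(\log d)^9.
\]

Let $f=\sum_{t\in\mathcal T}\one_{C_t}$. An intersection of cosets has measure at most the reciprocal of the least common multiple of their indices. Hence
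\[
\int f^{45}\,d\mu\le\sum_{t_1,\ldots,t_{45}\in\mathcal T}\frac1{\operatorname{lcm}(t_1,\ldots,t_{45})}
\le\prod_{q\le d}\sum_{a\ge0}\frac{(a+1)^{45}}{q^a}\le(\log d)^{O(1)}.
\]
At every point we have $f\le d^{1/11}\one_{\{f>0\}}+d^{-4}f^{45}$. Integrating gives
\[
\sum_{t\in\mathcal T}\frac1t\le d^{1/11}\mu\Bigl(\bigcup_{t\in\mathcal T}C_t\Bigr)+d^{-4}(\log d)^{O(1)}.
\]
As $2+\log t\ll(\log d)^2$ for $t\le X$, the lemma follows.
\end{proof}

\section{Lemmas on subgroups of rough index}

We need three consequences of the classification of finite simple groups.

\smallskip
(C1) There are $O(x\log x)$ simple groups of degree at most $x$, up to isomorphism. If $T$ is nonabelian, then $|\mathrm{Out}(T)|\ll\log d(T)$.

\smallskip
(C2) If $T$ is simple of Lie type and is not isomorphic to any $\PSL_a(r)$, then every prime divisor of $|T|$ is $O(d(T)^{2/3})$. With finitely many exceptions, $d(\PSL_a(r))=(r^a-1)/(r-1)$.

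\smallskip
(C3) For fixed $\lambda>1$, the sum of $[T:K]^{-\lambda}$ over all maximal subgroups $K$ of a simple group $T$ tends to $0$ as $|T|\to\infty$.

\smallskip
Statements (C1) and (C2) are read off from the orders of the groups and of their outer automorphism groups \cite[Tables 5.1.A and 5.1.B]{KL}, and from the table of minimal degrees \cite[Table 4]{GMPS}. For (C2), recall that a prime divisor of $|T|$ other than the characteristic divides one of the cyclotomic factors of the order formula. Statement (C3) is a theorem of Liebeck, Martin and Shalev \cite[Theorem 1.1]{LMS}.

We also use Tits' lemma \cite[(1.6)]{Se73}: in a simple group of Lie type, a proper subgroup containing a Sylow subgroup for the defining characteristic lies in a proper parabolic subgroup.

\begin{lemma}\label{binom}
If $n\le y$ and $p/4\le j\le n/2$, then $\binom nj$ has an odd prime divisor less than $p$.
\end{lemma}

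\begin{proof}
The function
\[
\varphi(u)=\lfloor nu\rfloor-\lfloor ju\rfloor-\lfloor(n-j)u\rfloor=\{ju\}+\{(n-j)u\}-\{nu\}
\]
takes only the values $0$ and $1$. The integral of $\{au\}-1/2$ over any interval is at most $1/(8a)$ in absolute value. Since $j$, $n-j$ and $n$ are all at least $p/4$, we get
\[
\int_{2/p}^{10/p}\varphi(u)\,du\ge\frac4p-\frac3{2p}>\frac2p.
\]
On this range $\varphi$ has $O(n/p)$ discontinuities. So $\varphi=1$ on an open subinterval of length $\gg1/n$.

The reciprocals of the points of this subinterval form an interval in $[p/10,p/2]$ of length $\gg p^2/n\ge p^{3/4}$. By Ingham's theorem \cite{I37}, $(x,x+x^{2/3})$ contains a prime for all large $x$. Thus there is a prime $q\in[p/10,p/2]$ with $\varphi(1/q)=1$. It divides $\binom nj$ by Legendre's formula.
\end{proof}

\begin{lemma}\label{small}
Let $T$ be a simple group with $d(T)\le y$. Then $T$ is narrow. Moreover, there is an integer $e(T)$, not less than any prime $q\le d(T)$, which divides every rough index of a proper subgroup of $T$. If $T$ is $\Z/q\Z$ or $\PSL_2(q)$ with $q\ge p$ prime, we may take $e(T)=q$.
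\end{lemma}

\begin{proof}
If $T$ is cyclic, or if no prime $q\ge p$ divides $|T|$, then $T$ is narrow and we take $e(T)=d(T)$. Otherwise $T$ is not sporadic, as $p$ is large. Since $y^{2/3}=p^{5/6}$, (C2) leaves three cases.

\smallskip
\emph{Case} 1. $T=A_n$ with $n\le y$.

We show by induction on $n\le y$ that every rough index $[A_n:K]$ is the rough part of $n!/n'!$ for some $n'\le n$. This is clear if $K=A_n$. So let $K\ne A_n$, whence $n\ge p$. The subgroup $K$ contains a Sylow $3$-subgroup of $A_n$, and so it contains a $3$-cycle. By Jordan's theorem \cite[Theorem 3.3A]{DM}, $K$ is not primitive.

Suppose that $K$ preserves a partition into $b\ge2$ blocks of size $a\ge2$. Its index is then divisible by the number $\prod_{i=2}^b\binom{ia-1}{a-1}$ of such partitions, and hence by $\frac12\binom{2a}a$. The latter number exceeds $1$ and has a prime divisor less than $p$. This is obvious if $a<p/4$, and otherwise it follows from Lemma \ref{binom}. We have a contradiction.

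Therefore $K$ lies in the stabilizer $Y$ of a set of size $j$, where $1\le j\le n/2$. As $[A_n:Y]=\binom nj$ is rough, Lemma \ref{binom} gives $j<p/4$. In particular, $\binom nj$ is the rough part of $n!/(n-j)!$. The subgroup $A_{n-j}$ is normal in $Y$ with quotient $S_j$. The index $[Y:KA_{n-j}]$ is rough and divides $j!$, so it is $1$. Thus
\[
[A_n:K]=\binom nj\,[A_{n-j}:K\cap A_{n-j}],
\]
and the induction is complete.

It follows that the rough indices of $A_n$ form a chain under divisibility. We take for $e(T)$ the least of them that exceeds $1$, or $n$ if there is none.

\smallskip
\emph{Case} 2. $T=\PSL_2(r)$ with $d(T)=r+1\le y$.

If $r$ is not prime, then the characteristic is at most $\sqrt y<p$. By Tits' lemma, a proper subgroup of rough index lies in a Borel subgroup, which has index $r+1$. We take $e(T)=r+1$.

If $r$ is prime, then a proper subgroup of order divisible by $r$ lies in a Borel subgroup, and so has even index. We take $e(T)=r$.

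Each of $r-1$, $r$, $r+1$ is less than $p^2$. So in both situations the rough part of $|T|/e(T)$ is a product of at most two primes. Among any three divisors of such a product one divides another. Hence $T$ is narrow.

\smallskip
\emph{Case} 3. $T=\PSL_a(r)$ with $a\ge3$ and $r^{a-1}\le y$.

Here $r^{\lfloor a/2\rfloor}+1\le y^{2/3}+1<p$. By Tits' lemma, a proper subgroup $K$ of rough index lies in the stabilizer $Y$ of a $j$-dimensional subspace, where $1\le j\le a-1$. The Gaussian binomial coefficient $[T:Y]$ is divisible by the cyclotomic value $\Phi_a(r)$, and also by $\Phi_{a-1}(r)$ if $2\le j\le a-2$. For even $i$ with $2\le i\le a$ we have
\[
1<\Phi_i(r)\le r^{i/2}+1<p.
\]
Hence $a$ is odd and $j\in\{1,a-1\}$.

The same argument shows that $\PSL_{a-1}(r)$ has no proper subgroup of rough index, because $a-1$ is even. The other composition factors of $Y$ are cyclic of order less than $p$. The index of a subgroup of a finite group is a product of indices of subgroups of its composition factors. Therefore $K=Y$. So $d(T)$ is the only possible rough index greater than $1$, and we take $e(T)=d(T)$.
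\end{proof}

For a simple group $T$, let $D(T)$ be the set of rough integers of the following three kinds:

\smallskip
(a) the index of a maximal subgroup of $T$;

(b) $q^2$, where $T$ is $\Z/q\Z$ or $\PSL_2(q)$;

(c) a power $c^i\ge d(T)$ with $c\ge p$ and $i\ge3$.

\smallskip
\noindent The next lemma plays the role that the divisibility lemma of Menon \cite[Section 4]{M26} plays for solvable groups.

\begin{lemma}\label{local}
Let $T$ be a simple group and $F$ a finite group. Suppose that every simple quotient of $F$ is isomorphic to $T$, and that every composition factor of $F$ has degree at most $d(T)$. Then each rough index of a proper subgroup of $F$ is divisible by a member of $D(T)$.
\end{lemma}

\begin{proof}
Put $d=d(T)$. It suffices to show that a rough index $n$ of a maximal subgroup $K$ lies in $D(T)$. After factoring out the core of $K$, we may assume that $F$ is a primitive permutation group of degree $n$ with point stabilizer $K$. A prime divisor of $n$ divides the order of a composition factor, so $d\ge p$.

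We first note that a nontrivial quotient of $F$ cannot be embedded in $S_u$ with $u<d$. Otherwise $S_u$ has a subgroup mapping onto $T$. Choose a minimal one, say $B$. Every maximal subgroup of $B$ contains the kernel of the map $B\to T$, and some maximal subgroup of $B$ has index at most $u$. This gives $d\le u$, a contradiction. In particular $n\ge d$.

Let $V$ be a minimal normal subgroup of $F$. Then $F=VK$.

\smallskip
\emph{Case} 1. $V$ is abelian.

Here $n=|V|=q^i$ with $p\le q\le d$, and $F/V$ is an irreducible subgroup of $\GL_i(q)$. If $i\ge3$, then $n$ is of kind (c). If $i=1$, then $n=q=d$. Also $F$ is solvable, so $T=\Z/q\Z$ and $n$ is of kind (a).

If $i=2$, then $F/V\ne1$. So $T$ is a section of $\GL_2(q)$ with degree at least $q$. By Dickson's list of the subgroups of $\PSL_2(q)$ \cite[II.8.27]{Hu}, $T$ is $\Z/q\Z$ or $\PSL_2(q)$. Thus $n$ is of kind (b).

\smallskip
\emph{Case} 2. $V=V_1\times\cdots\times V_i$, where the $V_j$ are nonabelian simple groups.

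The group $K$ permutes the $V_j$ transitively, so it contains none of them. Since $[V:V\cap K]=n$ is odd, $K\cap V_j$ has odd index in $V_j$. As $|V_j|$ is even, $K\cap V_j\ne1$.

Let $R_j$ be the projection of $V\cap K$ to $V_j$. It normalizes $K\cap V_j$, so $R_j\ne V_j$. The subgroup $R=R_1\times\cdots\times R_i$ contains $V\cap K$ and is normalized by $K$. Since $V\cap RK=R\ne V$, the maximality of $K$ gives $R=V\cap K$. Hence $n=c^i$, where $c=[V_1:R_1]\ge p$.

If $i>1$, then $F$ acts nontrivially on the set of $i$ factors. So $i\ge d\ge3$, and $n$ is of kind (c).

Finally let $i=1$. Then $C_F(V)=1$, for otherwise $C_F(V)$ would be transitive and $V\cap K$ would be trivial. Hence
\[
|F/V|\le|\mathrm{Out}(V)|<d
\]
by (C1). This forces $F=V\cong T$, and $n$ is of kind (a).
\end{proof}

\begin{lemma}\label{sparse}
If $T$ is a simple group with $d=d(T)>y$, then
\[
p^{11/10}\sum_{e\in D(T)}\frac1e\ll d^{-0.11}.
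\]
\end{lemma}

\begin{proof}
In a nonabelian simple group, a maximal subgroup of index $n$ has $n$ conjugates. So (C3) with $\lambda=1.01$ shows that $\sum n^{-0.01}\ll1$, where $n$ runs over the distinct indices of maximal subgroups. Each such $n$ is at least $d$. Therefore the members of kinds (a) and (b) have reciprocal sum $O(d^{-0.99})$, and this is also clear for cyclic $T$. Since $p^{11/10}<d^{0.88}$, their contribution is acceptable.

Put $Z=\max\{p^3,d\}$. The members of kind (c) are at least $Z$, and there are $O(x^{1/3})$ of them up to $x$. So their reciprocal sum is $O(Z^{-2/3})$. Finally $p^{11/10}Z^{-2/3}\le Z^{-0.3}\le d^{-0.3}$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Passing to $G/H$ changes neither the indices nor the exactness of the cover. So in this section and the next we assume that $G$ is finite and $H=1$.

Let $T_1,\ldots,T_\nu$ be the distinct isomorphism types of composition factors of $G$, numbered so that the degrees $d_j=d(T_j)$ are nondecreasing. Let $N_j$ be the smallest normal subgroup of $G$ such that all composition factors of $G/N_j$ are among $T_1,\ldots,T_j$. It exists because the normal subgroups with this property are closed under intersection. Then
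\[
G=N_0\supseteq N_1\supseteq\cdots\supseteq N_\nu=1.
\]

Every simple quotient of $N_{j-1}/N_j$ is isomorphic to $T_j$. Indeed, suppose that $N_{j-1}$ had a quotient $T_i$ with $i<j$. The intersection of the kernels of all epimorphisms $N_{j-1}\to T_i$ would be normal in $G$, and it would contradict the minimality of $N_{j-1}$. Thus Lemma \ref{local} applies with $F=N_{j-1}/N_j$ and $T=T_j$.

For $1\le s\le k$ put
\[
h_{s,j}=[G:G_sN_j],\qquad r_{s,j}=\frac{h_{s,j}}{h_{s,j-1}}=[N_{j-1}:N_{j-1}\cap G_sN_j].
\]
Then $n_s=r_{s,1}\cdots r_{s,\nu}$, and all these numbers are rough. By Lemma \ref{local},
\begin{equation}\label{div}
r_{s,j}>1\ \Longrightarrow\ r_{s,j}\ \text{is divisible by a member of}\ D(T_j).
\end{equation}
Define the \emph{level} $\ell(s)$ to be the largest $j$ with $r_{s,j}>1$. Equivalently, it is the least $j$ with $N_j\subseteq G_s$. Set
\[
E_j=\bigcup_{\ell(s)=j}a_sG_sN_{j-1}.
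\]

\begin{lemma}\label{key}
For each $j=1,\ldots,\nu$ we have
\[
\mu(E_j)\le\sum_{s:\ r_{s,j}>1}\frac1{n_s}.
\]
\end{lemma}

\begin{proof}
Averaging the identity $\sum_s\one_{a_sG_s}=m$ over the cosets of $N_j$ gives
\[
\sum_{s=1}^k\frac{h_{s,j}}{n_s}\,\one_{a_sG_sN_j}=m.
\]
Let $f_j$ be the sum of the terms with $r_{s,j}>1$. In each of the other terms $G_sN_j=G_sN_{j-1}$, so these terms are constant on the cosets of $N_{j-1}$. Hence the same is true of $f_j$.

If $\ell(s)=j$, then the $s$th term is $\one_{a_sG_s}$ and it occurs in $f_j$. So $f_j\ge1$ on $a_sG_s$, and consequently on $a_sG_sN_{j-1}$. Thus $f_j\ge\one_{E_j}$. Integrating gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $b\ge0$ be the number of $j$ with $d_j\le y$, and put $I=\{s:\ \ell(s)>b\}$. If $I$ is empty, then $N_b\subseteq H=1$ and we are done. Suppose that $I$ is nonempty, and let
\[
W=\sum_{s\in I}\frac1{n_s}>0,\qquad R=\bigcup_{s\in I}a_sG_s.
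\]
Then $\mu(R)\le W$. Also $R$ is the set of elements covered fewer than $m$ times by the members with $s\notin I$. So $R$ is a union of cosets of $N_b$.

For $s\in I$, let $\omega_s$ be the number of $j>b$ with $r_{s,j}>1$. Summing Lemma \ref{key} over $j>b$, we obtain
\begin{equation}\label{upper}
\sum_{j>b}\mu(E_j)\le\sum_{s\in I}\frac{\omega_s}{n_s}.
\end{equation}
We claim that, in the opposite direction,
\begin{equation}\label{lower}
\sum_{\ell(s)=j}\frac{1+\omega_s}{n_s}\le\mu(E_j)+\frac{\mu(R)}{d_j^{\,3}}\qquad\text{for all}\ j>b.
\end{equation}

Fix $j>b$ and write $d=d_j$. For $\ell(s)=j$ put $t_s=h_{s,j-1}/h_{s,b}$, so that
\[
n_s=h_{s,b}\,t_s\,r_{s,j}.
\]
As $n_s$ divides $|G/N_j|$, it has no prime divisor greater than $d$. As $t_s\ge p^{\omega_s-1}$, we have $1+\omega_s\le2+\log t_s$.

For each $t$, let
\[
J_t=\{s:\ \ell(s)=j,\ t_s=t\},\qquad X_t=\bigcup_{s\in J_t}a_sG_sN_b\subseteq R.
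\]
All composition factors of $G/N_b$ are narrow by Lemma \ref{small}. So Lemma \ref{rogers} gives
\[
\delta(\{h_{s,b}:\ s\in J_t\})\le\mu(X_t).
\]
By \eqref{div} we may apply Lemma \ref{count} with $D=D(T_j)$ and with $\mathcal Q$ the set of all primes up to $d$. Since $M\le p^{11/10}$, Lemma \ref{sparse} and Mertens' theorem show that $M\sigma\,\Pi(\mathcal Q)\ll d^{-0.11}\log d$. As $d>y$ is large, it follows that
\[
\sum_{s\in J_t}\frac1{n_s}\le d^{-1/10}\,\frac{\mu(X_t)}t.
\]
Therefore
\begin{equation}\label{step}
\sum_{\ell(s)=j}\frac{1+\omega_s}{n_s}\le d^{-1/10}\sum_t\frac{2+\log t}t\,\mu(X_t).
\end{equation}

Now fix $x\in R$. For each $t$ with $x\in X_t$, choose one $s\in J_t$ with $x\in a_sG_sN_b$. The set $xN_b\cap a_sG_sN_{j-1}$ lies in $E_j$. It is a left coset of $N_b\cap G_sN_{j-1}$, and the index of this subgroup in $N_b$ is $[G_sN_b:G_sN_{j-1}]=t$. Translate these cosets by $x^{-1}$ and apply Lemma \ref{moment} in the group $N_b$. This gives
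\[
\sum_{t:\ x\in X_t}\frac{2+\log t}t\le d^{1/10}\,\frac{|E_j\cap xN_b|}{|N_b|}+d^{-3}.
\]
Integrating over $x\in R$, we get
\[
\sum_t\frac{2+\log t}t\,\mu(X_t)\le d^{1/10}\mu(E_j)+d^{-3}\mu(R).
\]
Together with \eqref{step}, this proves \eqref{lower}.

Sum \eqref{lower} over $j>b$ and use \eqref{upper}. The terms $\omega_s/n_s$ cancel, and we are left with
\[
W\le\mu(R)\sum_{j>b}d_j^{-3}\le W\sum_{j>b}d_j^{-3}.
\]
The groups $T_j$ with $j>b$ are pairwise nonisomorphic and have degrees greater than $y$. By (C1) the last sum is $O(y^{-2}\log y)$, which is less than $1$. This contradicts $W>0$, and the theorem is proved.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We keep the notation of Section 4. If $M>p^{11/10}$ there is nothing to prove, so let $M\le p^{11/10}$. By Theorem \ref{T2} and Lemma \ref{small}, every composition factor of $G$ has degree at most $y$ and is narrow.

Let $j$ be the largest of the levels $\ell(s)$. Put
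\[
J=\{s:\ \ell(s)=j\},\qquad \mathcal H=\{h_{s,j-1}:\ s\in J\}.
\]
Then $r_{s,j}>1$ if and only if $s\in J$. Lemma \ref{rogers}, applied in $G/N_{j-1}$, and Lemma \ref{key} give
\[
0<\delta(\mathcal H)\le\mu(E_j)\le\sum_{s\in J}\frac1{n_s}.
\]
For $s\in J$ we have $n_s=h_{s,j-1}r_{s,j}$. So Lemma \ref{count} with $t=1$ and $\mathcal Q=\cP$ yields
\begin{equation}\label{last}
M\,\Pi(\cP)\sum_{e\in D}\frac1e>1
\end{equation}
for every finite set $D$ of positive integers that contains a divisor of each $r_{s,j}$ with $s\in J$.

All the $n_s$ divide $|G/N_j|$, so $P\le d_j\le y$. By Lemma \ref{small} we have $e(T_j)\ge P$, and every member of $D(T_j)$ of kind (a) or (b) is a multiple of $e(T_j)$. A member of kind (c) dividing some $n_s$ is a multiple of $q^3$ for some $q\in\cP$. In view of \eqref{div}, we may therefore take
\[
D=\{e(T_j)\}\cup\{q^3:\ q\in\cP\}
\]
in \eqref{last}. This gives
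\begin{equation}\label{final}
(1+\theta)M>P\prod_{q\in\cP}\Bigl(1-\frac1q\Bigr),\qquad\text{where}\quad
\theta=P\sum_{q\in\cP}\frac1{q^3}\le p^{-3/4}\sum_{q\in\cP}\frac1q.
\end{equation}
Since $\cP\subseteq[p,p^{5/4}]$, we have $\sum_{q\in\cP}1/q\le1$. Hence $\theta\le p^{-3/4}$, and part (ii) follows.

For part (i), let $p=q_1<\cdots<q_u=P$ be the members of $\cP$. If $u=1$, then we may take $D=\{p\}$ in \eqref{last}, which gives $M>p-1$.

Let $u\ge2$. The $q_i$ are odd, so $q_{i+1}-1\ge q_i+1$. Therefore
\begin{align*}
P\prod_{q\in\cP}\Bigl(1-\frac1q\Bigr)&=(p-1)\prod_{i=1}^{u-1}\frac{q_{i+1}-1}{q_i}
\ge(p-1)\Bigl(1+\sum_{i=1}^{u-1}\frac1{q_i}\Bigr)\\
&\ge(p-1)\Bigl(1+\frac12\sum_{q\in\cP}\frac1q\Bigr)\ge(p-1)(1+\theta).
\end{align*}
By \eqref{final} we again have $M>p-1$. As $M$ is an integer, $M\ge p$ in both cases. This proves Theorem \ref{T1}. \qed

\end{document}
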